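\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\scalprod}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{st}[definition]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian widths and trend filtering]{On Gaussian widths for cancelling operators and the optimality of trend filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
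Kronecker trend filtering estimates a signal on a $d$-dimensional lattice by penalizing the $\ell^1$ norm of its $k$-th differences in the coordinate directions. In the critical dimension $d=2k$ it was known to be minimax optimal only up to a logarithmic factor. We show that for every $k\geq 2$ it is optimal up to a constant, and we find the minimax rate. The proof rests on an estimate for the supremum of a log-correlated Gaussian field over the measures $A(\partial)u$ of unit mass. For a field with $J$ dyadic scales and an elliptic operator $A$, the expected supremum is $o(J)$ if and only if $A$ is cancelling. For the pure derivatives of order $k\geq 2$ it equals $J^{\gamma+o(1)}$ with $\gamma=\max\{\frac12,1-\frac{d-1}{2k}\}$, and it is comparable to $\sqrt J$ when $d\geq k+2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction and Main Results}
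Penalizing the $L^1$ norm of a derivative is a standard way to remove noise from a signal: the resulting problem is convex, it tolerates jumps and kinks, and it adapts to smoothness that varies from place to place. Its error is controlled by a Gaussian width, the largest correlation of the noise with a signal whose penalty equals one. This width is easy to find when a single scale dominates. It is more delicate in the critical dimension, where all scales contribute equally.

The following problem is a case in point. Let $n=N^d$, and suppose one observes $y=\theta+\varepsilon$, where $\theta$ is an unknown real function on $\{0,\ldots,N-1\}^d$ and $\varepsilon$ is a standard Gaussian vector in $\R^n$. Set
\begin{align*}
V(\theta):=\sum_{i=1}^d\sum_x|\Delta_i^k\theta(x)|,
\end{align*}
where $\Delta_i$ is the forward difference in the $i$-th variable and $x$ runs over the points at which $\Delta_i^k\theta$ is defined. Kronecker trend filtering, introduced by Sadhanala, Wang, Sharpnack, and Tibshirani \cite{SWST}, is the estimator\footnote{In the statistical literature this is called trend filtering of order $k-1$. Other noise levels reduce to ours by scaling.}
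\begin{align*}
\hat\theta_\Lambda:=\operatorname*{arg\,min}_{\vartheta\in\R^n}\Big\{\frac12\|y-\vartheta\|_2^2+\Lambda V(\vartheta)\Big\}.
\end{align*}
Its error is to be compared with the minimax risk
\begin{align*}
\mathcal{R}(v):=\inf_{\tilde\theta}\sup_{V(\theta)\leq v}\E\|\tilde\theta(y)-\theta\|_2^2.
\end{align*}
Sadhanala, Wang, Hu, and Tibshirani \cite{SWHT} proved that $\hat\theta_\Lambda$ is optimal up to logarithmic factors for all $k$ and $d$, and found a phase transition at $d=2k$. At the transition the samples of a fixed smooth function have $V(\theta)\approx\sqrt n$. For $v$ of this size their upper bound for the squared error is of order
\begin{align}\label{known-upper}
v\log n,
\end{align}
while the lower bound obtained by inscribing an $\ell^1$ ball, as in \cite{DJ,SWT}, is
\begin{align}\label{known-lower}
\mathcal{R}(v)\gtrsim v\sqrt{\log n}.
\end{align}
The same gap appears for $k=1$ in the work of H\"utter and Rigollet \cite{HR}, and logarithmic losses are also present in the white noise theory of del \'Alamo, Li, and Munk \cite{ALM}. Thus the minimax rate at the transition, and whether trend filtering attains it, have remained undecided.

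One has reason to doubt that the width is as small as \eqref{known-lower} would require. For $k=1$ and $d=2$ the coarea formula turns it into a supremum over planar sets. This supremum is of order $\log^{3/4}n$, a phenomenon discovered by Leighton and Shor \cite{LS} in the matching problem; see \cite{Talagrand,DW} for the chaining and Gaussian versions and \cite{COPW} for recent work. For $k\geq2$ there is no coarea formula, and by Ornstein's theorem \cite{Ornstein} the penalty does not even control the mixed derivatives of order $k$.

What remains available is the cancellation behind the limiting Sobolev inequalities of Bourgain and Brezis \cite{BB} and Van Schaftingen \cite{VS}, and we shall work in their generality. Let $d\geq2$, and let $A(\partial)$ be a homogeneous differential operator of order $k$ with constant real coefficients that maps $\R^{m_0}$-valued functions to $\R^m$-valued ones. We always assume that $A$ is \emph{elliptic}, that is, the symbol $A(\xi)$ is injective for $\xi\in\R^d\setminus\{0\}$, and we write $\Omega(\xi)$ for its image. Following \cite{VS}, the operator is called \emph{cancelling} if
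\begin{align*}
\bigcap_{\xi\neq0}\Omega(\xi)=\{0\}.
\end{align*}

\begin{definition}[Gaussian width]
Let $W$ be an $\R^m$-valued white noise on $\T^d=\R^d/\Z^d$, and let
\begin{align*}
X^J(x):=\sum_{\xi\in\Z^d,\ 0<|\xi|\leq2^J}|\xi|^{-d/2}\,\widehat W(\xi)e^{2\pi i\xi\cdot x}
\end{align*}
be the log-correlated field with $J\geq2$ dyadic scales. The Gaussian width of $A$ is
\begin{align*}
\Gamma_A(J):=\E\sup\Big\{\int_{\T^d}\scalprod{X^J}{A(\partial)u}\colon u\in C^\infty(\T^d;\R^{m_0}),\ \|A(\partial)u\|_{L^1}\leq1\Big\}.
\end{align*}
\end{definition}
By the Hahn--Banach theorem, the supremum is the least $L^\infty$ norm of a solution $Y$ of the equation $A(\partial)^*Y=A(\partial)^*X^J$. We will see that
\begin{align}\label{trivial}
\sqrt J\lesssim\Gamma_A(J)\lesssim J
\end{align}
for every elliptic operator. When $d=2k$, these two bounds correspond to \eqref{known-lower} and \eqref{known-upper}. To locate $\Gamma_A$ between them we quantify cancellation with the help of the Mazur map $\M_p(w):=(|w_i|^{p/2}\sign w_i)_{i=1}^m$.

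\begin{definition}[$\sigma$-cancelling operator]\label{sigma}
Let $\sigma>0$. We call $A$ \emph{$\sigma$-cancelling} if there are $p\in(1,2]$ and $C>0$ such that
\begin{align*}
\mathcal{H}^{d-1}\big(\{\xi\in S^{d-1}\colon\dist(e,\M_p\Omega(\xi))\leq t\}\big)\leq Ct^\sigma
\end{align*}
for all unit vectors $e\in\R^m$ and all $t>0$.
\end{definition}

For $p=2$ the map $\M_p$ is the identity. The freedom to take $p<2$ is needed for trend filtering. Our basic estimate is the following.

\begin{theorem}\label{upper}
If $A$ is elliptic and $\sigma$-cancelling, then
\begin{align*}
\Gamma_A(J)\lesssim
\begin{cases}
\sqrt J,&\sigma>2,\\
\sqrt J\,\log^2J,&\sigma=2,\\
J^{1-\sigma/4}\log J,&\sigma<2.
\end{cases}
\end{align*}
\end{theorem}

By \eqref{trivial} the first of these bounds is sharp. A first consequence is a probabilistic description of cancellation.

\begin{corollary}\label{characterization}
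Let $A$ be elliptic. If $A$ is cancelling, then $\Gamma_A(J)\lesssim J^{1-c}$ for some $c>0$. Otherwise $\Gamma_A(J)\approx J$.
\end{corollary}

The next result determines the growth exponent for the operator
\begin{align*}
A_k(\partial)u:=(\partial_1^ku,\ldots,\partial_d^ku)
\end{align*}
in all dimensions. It shows that $c$ in Corollary \ref{characterization} cannot be chosen independently of the operator, even in the plane.

\begin{theorem}\label{pure}
Let $k\geq2$. If $d\geq k+2$, then $\Gamma_{A_k}(J)\approx\sqrt J$. If $2\leq d\leq k+1$, then for every $\epsilon>0$
\begin{align*}
J^{1-\frac{d-1}{2k}}\lesssim\Gamma_{A_k}(J)\lesssim_\epsilon J^{1-\frac{d-1}{2k}+\epsilon}.
\end{align*}
\end{theorem}

In the second range we obtain only the exponent, and not the exact order. The critical dimension $d=2k$ lies in the first range for every $k\geq2$, however, and this settles the problem with which we began for all these $k$.

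\begin{theorem}\label{filtering}
Let $k\geq2$, $d=2k$, and $N\geq2k$. There is a constant $C=C(k)$ such that for $\Lambda\geq C\sqrt{\log n}$ and every $\theta\in\R^n$,
\begin{align}\label{risk}
\E\|\hat\theta_\Lambda-\theta\|_2^2\leq C+4\Lambda V(\theta).
\end{align}
Moreover, if $\epsilon\in(0,1)$, $n\geq n_0(k,\epsilon)$, and $\sqrt{\log n}\leq v\leq n^{1-\epsilon}$, then
\begin{align*}
\mathcal{R}(v)\approx v\sqrt{\log n},
\end{align*}
with constants depending only on $k$ and $\epsilon$. Trend filtering with $\Lambda=C\sqrt{\log n}$ attains this rate for all such $v$ at once.
\end{theorem}

Let us describe the proof of Theorem \ref{upper}. The $L^1$ norm of $e^{t\Delta}\mu$ is monotone in $t$, so that at most places and scales the direction of $\mu=A(\partial)u$ is nearly constant, with errors that are square summable over the scales. This use of the increments of the $L^1$ norm comes from Ayoush, Stolyarov, and Wojciechowski \cite{ASW} and from Stolyarov \cite{Stolyarov}. Where the direction is close to $\nu$, we replace a dyadic block of the noise by an equivalent field orthogonal to $\nu$, a device due to Janson \cite{Janson} and Uchiyama \cite{Uchiyama}. The replacement is impossible at the frequencies for which $\nu\in\Omega(\xi)$, and such frequencies are always present for differential operators. We decompose the noise according to the distance from these frequencies and use that it has little variance near them.

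The paper is organized as follows. Subsection \ref{examples} verifies Definition \ref{sigma} for the operators of interest. Section \ref{preliminaries} collects three elementary lemmas. In Section \ref{fields} we construct the modified Gaussian fields, and in Section \ref{upper-section} we prove Theorem \ref{upper}. Section \ref{lower-section} contains the lower bounds and the proofs of Corollary \ref{characterization} and Theorem \ref{pure}. Theorem \ref{filtering} is proved in Section \ref{filtering-section}.

\subsection{Examples}\label{examples}
We will use the annihilator of Van Schaftingen \cite{VS},
\begin{align}\label{annihilator}
L(\xi):=\det\big(A(\xi)^TA(\xi)\big)\,(I-\Pi(\xi)),
\end{align}
where $\Pi=A(A^TA)^{-1}A^T$ is the orthogonal projection onto $\Omega$. It is a symmetric matrix whose entries are homogeneous polynomials of even degree $\kappa=2km_0$, and $L(\xi)A(\xi)=0$.

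\begin{example}\label{example-general}
Every elliptic cancelling operator is $(1/\kappa)$-cancelling, with $p=2$. Indeed, for a unit vector $e$ the homogeneous polynomial $P_e(\xi)=|L(\xi)e|^2$ is comparable to $\dist(e,\Omega(\xi))^2$ on the sphere. By cancellation and compactness, its maximum over the unit ball is bounded below uniformly in $e$. The Remez inequality of Brudnyi and Ganzburg \cite{BG} says that a polynomial $P$ of degree $r$ satisfies $|P|\leq t\max|P|$ on a subset of the unit ball of measure at most $C_dt^{1/r}$. Apply it to $P_e$ and use homogeneity.
\end{example}

\begin{example}\label{example-gradient}
The full gradient $\nabla^k$ of a scalar function is $(d-1)$-cancelling, with $p=2$. Here $\Omega(\xi)=\R\xi^{\otimes k}$. If $\xi,\xi'\in S^{d-1}$ and both lines $\Omega(\xi),\Omega(\xi')$ pass within $t$ of $e$, then $|\xi\cdot\xi'|^k\geq1-Ct^2$, whence $\xi'=\pm\xi+O(t)$. Theorem \ref{upper} thus gives the Leighton--Shor exponent $3/4$ as an upper bound in the plane, for all $k$, and the sharp order $\sqrt J$ for $d\geq4$. By Theorem \ref{pure}, dropping the mixed derivatives strictly increases the exponent when $k\geq3$ and $d\leq k$.
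\end{example}

\begin{example}\label{example-pure}
For $k\geq2$ and every $p\in(1,2]$, the operator $A_k$ is $\sigma$-cancelling with
\begin{align*}
\sigma=\frac{2(d-1)}{kp}.
\end{align*}
To see this, put $r=kp/2\geq1$. If $\dist(e,\M_p\Omega(\xi))\leq t$, then there is $s\geq0$ such that $\big||e_i|-(s|\xi_i|)^r\big|\leq t$ for all $i$, and hence $\big||e_i|^{1/r}-s|\xi_i|\big|\leq t^{1/r}$. The vector $(|e_i|^{1/r})_i$ has length at least one. Therefore $\xi$ lies in one of $2^d$ caps of radius $Ct^{1/r}$ that depend only on $e$ and $t$. Note that for $d=2k$ the choice $p=2$ gives only $\sigma=2-1/k$, while $p=5/4$ gives $\sigma>2$.
\end{example}

\section{Preliminaries}\label{preliminaries}
Implicit constants may depend on $d$, on $A$, and on the data in Definition \ref{sigma}. We fix $p\in(1,2]$ and write $|\cdot|_p$ for the $\ell^p$ norm on $\R^m$. The family of dyadic cubes of side $2^{-i}$ in $\T^d$ is denoted by $\D_i$, and $\ell(Q)$ is the side of $Q$.

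The first lemma is the standard consequence of Dudley's entropy bound and Gaussian concentration, see \cite[Chapters 3 and 11]{LT}.

\begin{lem}\label{gauss}
Let $(\zeta_z)$ be a continuous centered Gaussian process indexed by a compact subset of $[-3,3]^r$. Suppose that $\E\zeta_z^2\leq1$ and $\E|\zeta_z-\zeta_{z'}|^2\leq R^2|z-z'|^2$, where $R\geq2$. Then
\begin{align*}
\E\exp\Big(\frac{\sup_z\zeta_z^2}{C_r\log R}\Big)\leq2.
\end{align*}
\end{lem}

The components of $X^J$ have variance $O(J)$, and their gradients have variance $O(4^J)$. Hence $\E\|X^J\|_{L^\infty}\lesssim J$, which is the upper bound in \eqref{trivial}.

For $\mu\in C^\infty(\T^d;\R^m)$ put $\|\mu\|:=\int|\mu|_p$ and $\mu_j:=e^{4^{-j}\Delta}\mu$. For a dyadic cube of side at most $1/4$, define the mass and the defect
\begin{align*}
a_j(Q):=\int_{3Q}|\mu_j|_p,\qquad\delta_j(Q):=a_j(Q)-\Big|\int_{3Q}\mu_j\Big|_p.
\end{align*}

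\begin{lem}\label{defect}
For every integer $h\geq1$,
\begin{align*}
\sum_{j\geq h+2}\ \sum_{Q\in\D_{j-h}}\delta_j(Q)\lesssim h\|\mu\|.
\end{align*}
\end{lem}
\begin{proof}
On nonnegative weights, the functional $f\mapsto\int f|\mu_j|_p-|\int f\mu_j|_p$ is nonnegative, positively homogeneous, and superadditive. It is therefore monotone. Let $Q\in\D_{j-h}$ and $t=4^{h-j}-4^{-j}\in[\frac34\ell(Q)^2,\ell(Q)^2]$. For $x\in Q$ the heat kernel at time $t$ centered at $x$ is at least $c|Q|^{-1}1_{3Q}$, so that
\begin{align*}
c|Q|^{-1}\delta_j(Q)\leq e^{t\Delta}|\mu_j|_p(x)-|\mu_{j-h}(x)|_p.
\end{align*}
Integration in $x$ yields $\sum_Q\delta_j(Q)\lesssim\|\mu_j\|-\|\mu_{j-h}\|$. The sequence $\|\mu_j\|$ is nondecreasing and bounded by $\|\mu\|$, and the sum over $j$ telescopes.
\end{proof}

We next introduce weights adapted to the convexity of the $\ell^p$ norm. For an integer $l\geq0$ write $\lambda=2^{-l}$ and
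\begin{align*}
\omega_l(t):=\lambda\big(t^2+\lambda^{4/p}\big)^{\frac12-\frac p4},\qquad t\in[-1,1].
\end{align*}
Since $\omega_l(t)\leq(t^2+\lambda^{4/p})^{1/2}$, one checks directly that
\begin{align}\label{weights}
\lambda^{2/p}\leq\omega_l\leq2,\qquad|\omega_l'|\leq1,\qquad\omega_{l+1}\leq\omega_l\leq4\omega_{l+1}.
\end{align}
For $|\nu|_p\leq1$, let $H_l(\nu)$ be the diagonal matrix with entries $1/\omega_l(\nu_i)$, and let $\nu^*:=(|\nu_i|^{p-1}\sign\nu_i)_i$.

\begin{lem}\label{convexity}
The following assertions hold.
\begin{enumerate}
\item If $|\nu|_p=|w|_p=1$ and $b=1-\scalprod{\nu^*}{w}$, then
\begin{align*}
|H_l(\nu)(w-\nu)|\lesssim\lambda^{-1}\sqrt b+\lambda^{-2}b.
\end{align*}
\item If $|\nu|_p\leq1$, $w\in\R^m$, and $|H_l(\nu)(w-\nu)|\leq9$, then $|\M_pw-\M_p\nu|\lesssim\lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $z=w-\nu$. In the setting of (1), Taylor's formula gives
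\begin{align*}
pb=\sum_i\big(|w_i|^p-|\nu_i|^p-p\nu_i^*z_i\big)\gtrsim\sum_iz_i^2(|\nu_i|+|z_i|)^{p-2}.
\end{align*}
If $z_i^2\leq\nu_i^2+\lambda^{4/p}$, the $i$-th term on the right is at least $c\lambda^2z_i^2/\omega_l(\nu_i)^2$. Otherwise it is at least $c|z_i|^p$ and $|z_i|\lambda^{-2/p}\geq1$, so that
\begin{align*}
|z_i|/\omega_l(\nu_i)\leq|z_i|\lambda^{-2/p}\leq|z_i|^p\lambda^{-2}\lesssim\lambda^{-2}b.
\end{align*}

We turn to (2). If $|\nu_i|\leq\lambda^{2/p}$, then $\omega_l(\nu_i)\lesssim\lambda^{2/p}$, and the $i$-th coordinates of both $\M_pw$ and $\M_p\nu$ are $O(\lambda)$. Otherwise $|z_i|\lesssim\lambda|\nu_i|^{1-p/2}$, and these coordinates differ by at most $2|z_i||\nu_i|^{p/2-1}\lesssim\lambda$.
\end{proof}

\section{Gaussian Fields Adapted to a Direction}\label{fields}
In this section and the next, $A$ is elliptic and satisfies Definition \ref{sigma} with the exponents $\sigma$ and $p$. For $|\nu|_p\leq1$ and $\xi\neq0$ define
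\begin{align*}
q_l(\nu,\xi):=\min_{w\in\Omega(\xi)}|H_l(\nu)(\nu-w)|.
\end{align*}
The minimum is attained at $w_l=A(A^TH_l^2A)^{-1}A^TH_l^2\nu$. Where $q_l>0$ we set $\eta_l:=q_l^{-2}H_l^2(\nu-w_l)$. The minimality of $w_l$ gives
\begin{align}\label{eta}
\eta_l\perp\Omega(\xi),\qquad\scalprod{\eta_l}{\nu}=1,\qquad|H_l^{-1}\eta_l|=1/q_l.
\end{align}
Fix a smooth function $\psi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put
\begin{align*}
s_l:=\psi(q_l)\quad(l\geq0),\qquad t_l:=s_{l-1}-s_l\quad(l\geq1).
\end{align*}
All these functions are real, even in $\xi$, and homogeneous of degree zero in $\xi$. Since $q_0\leq|\nu|\leq1$, we have $s_0=1$. By \eqref{weights} we have $q_{l-1}\leq q_l\leq4q_{l-1}$, so $t_l$ is supported in $\{1\leq q_l\leq8\}$.

The explicit formulas and ellipticity show that for $l\geq1$ the functions $q_l^2$, $s_l$, $t_l$, and $t_l\eta_l$ are smooth, and that on $\{|\nu|_p\leq1\}\times S^{d-1}$
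\begin{align}\label{tame}
\text{their derivatives of orders $0,1,2$ are bounded by }2^{C_0l}
\end{align}
for a constant $C_0$. We fix an integer $K$ which is sufficiently large in terms of $C_0$, $\sigma$, and $d$, and we write
\begin{align*}
\mathcal{N}:=\{\nu\in\R^m\colon\tfrac12\leq|\nu|_p\leq1\},\qquad\mathcal{A}_j:=\{\xi\in\Z^d\colon2^{j-1}<|\xi|\leq2^j\}.
\end{align*}
Two estimates have to be more precise than \eqref{tame}.

\begin{lem}\label{symbols}
Let $l\geq1$, $j\geq Kl$, and $\nu\in\mathcal{N}$. Then
\begin{align}
\omega_l(\nu_i)\,|\partial_{\nu_i}t_l|&\lesssim1_{\{q_l\leq8\}},\label{derivative}\\
\#\{\xi\in\mathcal{A}_j\colon q_l(\nu,\xi)\leq8\}&\lesssim\lambda^\sigma2^{jd}.\label{count}
\end{align}
\end{lem}
\begin{proof}
By \eqref{weights}, the derivative of $(\nu_i-w_i)/\omega_l(\nu_i)$ in $\nu_i$, with $w$ frozen at the minimizer, is at most $(1+q_l)/\omega_l(\nu_i)$ in absolute value. Hence $\omega_l(\nu_i)|\partial_{\nu_i}q_l|\leq1+q_l$ wherever $q_l>0$. The same holds at the level $l-1$, and $\omega_l\leq\omega_{l-1}$. This proves \eqref{derivative}.

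If $\xi\in\mathcal{A}_j$ and $q_l(\nu,\xi)\leq8$, then $q_l(\nu,\cdot)\leq9$ on the unit cube centered at $\xi$, by \eqref{tame} and the choice of $K$. By Lemma \ref{convexity}(2), the inequality $q_l\leq9$ implies $\dist(\M_p\nu,\M_p\Omega)\lesssim\lambda$. The set $\M_p\Omega$ is a cone and $|\M_p\nu|\geq1/2$. Thus, by Definition \ref{sigma}, these unit cubes lie in a cone whose trace on the sphere has measure $O(\lambda^\sigma)$. Comparison of volumes gives \eqref{count}.
\end{proof}

Let $X_j$ be the field with spectrum in $\mathcal{A}_j$ for which $e^{4^{-j}\Delta}X_j=X^j-X^{j-1}$. Its Fourier coefficients have variance $O(2^{-jd})$. For $|\nu|_p\leq1$, define the real Gaussian fields $S^\nu_{j,l}$ (for $l\geq0$) and $T^\nu_{j,l},Z^\nu_{j,l},U^\nu_{j,l}$ (for $l\geq1$) by
\begin{align*}
\widehat{S^\nu}&=s_l\widehat{X_j},&\widehat{Z^\nu}&=t_l\big(\widehat{X_j}-(\nu\cdot\widehat{X_j})\eta_l\big),\\
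\widehat{T^\nu}&=t_l\widehat{X_j},&\widehat{U^\nu}&=\frac{t_l\,(\nu\cdot\widehat{X_j})\eta_l}{\det(A^TA)}.
\end{align*}
We omit the indices $j,l$ when they are fixed. Let $L(D)$ be the differential operator with symbol \eqref{annihilator}, where $D=\partial/(2\pi i)$. It has real coefficients and is formally self-adjoint. By \eqref{eta},
\begin{align}\label{splitting}
T^\nu=Z^\nu+L(D)U^\nu,\qquad\scalprod{Z^\nu}{\nu}=0.
\end{align}

Now let $l\geq1$ and $j\geq Kl+2$. Choose a smooth partition of unity $\{\chi_Q\}_{Q\in\D_{j-Kl}}$ such that $\chi_Q$ is supported in $3Q$ and $|\partial^\alpha\chi_Q|\lesssim_\alpha\ell(Q)^{-|\alpha|}$, and set
\begin{align*}
Y_Q^\nu:=\chi_QZ^\nu+L(D)(\chi_QU^\nu).
\end{align*}
From \eqref{splitting} we obtain, for each fixed $\nu$,
\begin{align}\label{sumY}
\sum_QY_Q^\nu=T^\nu.
\end{align}
Also, for each fixed $\nu$ and every smooth $f$ with $L(D)f=0$,
\begin{align}\label{frozen}
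\int\scalprod{Y_Q^\nu}{f}=\int\chi_Q\scalprod{Z^\nu}{f}.
\end{align}
All the randomness will enter through the variables
\begin{align*}
G_{j,l}(Q):=\lambda^{-\sigma/2}\sup_{\nu\in\mathcal{N}}\sup_{3Q}\Big(|S^\nu|+|H_l(\nu)^{-1}Z^\nu|+|Y_Q^\nu|+\sum_i\omega_l(\nu_i)|\partial_{\nu_i}Y_Q^\nu|\Big).
\end{align*}

\begin{lem}\label{Gbound}
There is a constant $C$ such that $\E\exp\big(G_{j,l}(Q)^2/(Cl)\big)\leq2$.
\end{lem}
\begin{proof}
By \eqref{weights}, \eqref{eta}, and \eqref{derivative}, the multipliers that produce
\begin{align*}
S^\nu,\quad H_l(\nu)^{-1}Z^\nu,\quad T^\nu,\quad\omega_l(\nu_i)\partial_{\nu_i}T^\nu
\end{align*}
from $X_j$ are bounded and vanish outside $\{q_l\leq8\}$. By \eqref{count}, these fields have variance $O(\lambda^\sigma)$ for $\nu\in\mathcal{N}$.

By the Leibniz rule, $Y_Q^\nu-\chi_QT^\nu$ is a sum of products of $\partial^\alpha\chi_Q$, $1\leq|\alpha|\leq\kappa$, with derivatives of $U^\nu$ of order $\kappa-|\alpha|$. By \eqref{tame}, each such product and its first derivatives in $\nu$ have standard deviation at most
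\begin{align*}
C2^{(j-Kl)|\alpha|}\,2^{-j|\alpha|}\,2^{C_0l}\lesssim2^{-(K-C_0)l}\leq\lambda^{\sigma/2}.
\end{align*}
Hence all the fields in the definition of $G_{j,l}(Q)$ have variance $O(\lambda^\sigma)$.

Finally, regard them as functions of $\nu$ and of the spatial variable measured in units of $\ell(Q)=2^{Kl-j}$. By \eqref{tame} they are Lipschitz in the $L^2(\mathbb{P})$ metric with constant $2^{O(l)}$. It remains to apply Lemma \ref{gauss} to each component.
\end{proof}

The next lemma shows that the cost of choosing a location is paid once for all the scales together.

\begin{lem}\label{scales}
Let $l\geq1$ and
\begin{align*}
\Theta_l:=\sup_{x\in\T^d}\ \sum_{j=Kl+2}^J\ \sum_{Q\in\D_{j-Kl}}G_{j,l}(Q)^2\,e^{4^{-j}\Delta}1_{3Q}(x).
\end{align*}
Then $\E\Theta_l\lesssim lJ$.
\end{lem}
\begin{proof}
Let $Q_x$ be the cube of $\D_{j-Kl}$ that contains $x$, and let $\pi_x$ be the probability vector on $\D_{j-Kl}$ proportional to $(1+\dist(Q,Q_x)/\ell(Q))^{-d-1}$. Since $2^{-j}\leq\ell(Q)$, we have $e^{4^{-j}\Delta}1_{3Q}(x)\lesssim\pi_x(Q)$. Put $F_j(x)=\sum_Q\pi_x(Q)G_{j,l}(Q)^2$. Jensen's inequality and Lemma \ref{Gbound} give $\E\exp(F_j(x)/(Cl))\leq2$.

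The functions $F_j$ are independent, because $F_j$ depends only on $X_j$. They are also constant on each of the $2^{Jd}$ cubes of $\D_J$. Consequently,
\begin{align*}
\E\sup_x\sum_jF_j(x)\leq Cl\log\E\sup_x\exp\Big(\sum_j\frac{F_j(x)}{Cl}\Big)\leq Cl\log\big(2^{Jd}\,2^J\big).
\end{align*}
\end{proof}

\section{The Upper Bound}\label{upper-section}
Let $u$ be smooth and $\mu=A(\partial)u$, so that $L(D)\mu_j=0$ for all $j$. Write $\mu_j=\nu_j|\mu_j|_p$, where $\nu_j$ is measurable and $|\nu_j|_p=1$ everywhere. We now evaluate the fields of Section \ref{fields} at the variable direction $\nu=\nu_j(x)$. The following estimate is deterministic.

\begin{st}\label{local}
Let $l\geq1$, $j\geq Kl+2$, and $Q\in\D_{j-Kl}$. Then
\begin{align*}
\Big|\int\scalprod{Y_Q^{\nu_j(x)}(x)}{\mu_j(x)}\,dx\Big|\lesssim\lambda^{\sigma/2-1}\,G_{j,l}(Q)\sqrt{a_j(Q)\delta_j(Q)}.
\end{align*}
\end{st}
\begin{proof}
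Write $g=\lambda^{\sigma/2}G_{j,l}(Q)$, $a=a_j(Q)$, and $\delta=\delta_j(Q)$. The left-hand side is at most $ga$, which suffices if $\delta\geq\lambda^2a$. We therefore assume that $\delta<\lambda^2a$. Then $\int_{3Q}\mu_j\neq0$, and we let $\bar\nu$ be this vector divided by its $\ell^p$ norm. Put
\begin{align*}
b(x)=1-\scalprod{\bar\nu^*}{\nu_j(x)},\qquad\tau(x)=|H_l(\bar\nu)(\nu_j(x)-\bar\nu)|.
\end{align*}
We have $\int_{3Q}b\,|\mu_j|_p=\delta$. Lemma \ref{convexity}(1) and the Cauchy--Schwarz inequality give
\begin{align}\label{tau}
\int_{3Q}\tau\,|\mu_j|_p\lesssim\lambda^{-1}\sqrt{a\delta}+\lambda^{-2}\delta\lesssim\lambda^{-1}\sqrt{a\delta}.
\end{align}

We claim that
\begin{align}\label{freezing}
|Y_Q^{\nu_j(x)}(x)-Y_Q^{\bar\nu}(x)|\lesssim g\,\tau(x),\qquad x\in3Q.
\end{align}
If $\tau(x)$ exceeds a small constant, this holds because both terms are bounded by $g$. Otherwise, by \eqref{weights}, the segment from $\bar\nu$ to $\nu_j(x)$ lies in $\mathcal{N}$, and each of its points $\nu$ satisfies $\omega_l(\nu_i)\geq\frac12\omega_l(\bar\nu_i)$. Thus $|\partial_{\nu_i}Y_Q^\nu|\leq2g/\omega_l(\bar\nu_i)$ on the segment, and \eqref{freezing} follows by integration.

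For the constant direction $\bar\nu$, the identities \eqref{frozen} and \eqref{splitting} yield
\begin{align*}
\Big|\int\scalprod{Y_Q^{\bar\nu}}{\mu_j}\Big|=\Big|\int\chi_Q\scalprod{Z^{\bar\nu}}{\nu_j-\bar\nu}\,|\mu_j|_p\Big|\lesssim g\int_{3Q}\tau\,|\mu_j|_p.
\end{align*}
Together with \eqref{freezing} and \eqref{tau}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $l_0=\lceil\frac12\log_2J\rceil$ and $j_0=Kl_0+2$. We may assume that $j_0<J$. Let $\mu=A(\partial)u$ with $\|\mu\|\leq1$. Then
\begin{align*}
\int\scalprod{X^J}{\mu}=\int\scalprod{X^{j_0}}{\mu}+\sum_{j_0<j\leq J}\int\scalprod{X_j}{\mu_j}.
\end{align*}
For $j_0<j\leq J$ and $0\leq l\leq l_0$, put
\begin{align*}
B_{j,l}:=\int\scalprod{S_{j,l}^{\nu_j(x)}(x)}{\mu_j(x)}\,dx.
\end{align*}
Since $s_0=1$, we have $B_{j,0}=\int\scalprod{X_j}{\mu_j}$. Since $|\mu_j|_p\leq e^{4^{-j}\Delta}|\mu|_p$, we have for $l\geq1$
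\begin{align}\label{carleson}
\sum_{j_0<j\leq J}\ \sum_{Q\in\D_{j-Kl}}G_{j,l}(Q)^2a_j(Q)\leq\Theta_l.
\end{align}

By \eqref{sumY}, the difference $B_{j,l-1}-B_{j,l}$ is the sum over $Q$ of the integrals estimated in Proposition \ref{local}. The Cauchy--Schwarz inequality, \eqref{carleson}, and Lemma \ref{defect} with $h=Kl$ therefore give
\begin{align*}
\sum_{j_0<j\leq J}|B_{j,l-1}-B_{j,l}|\lesssim2^{l(1-\sigma/2)}\sqrt{l\,\Theta_l}.
\end{align*}
At the last level we use only the size of $S^\nu$, together with \eqref{carleson} and the bound $\sum_Qa_j(Q)\leq3^d$:
\begin{align*}
\sum_{j_0<j\leq J}|B_{j,l_0}|\leq2^{-l_0\sigma/2}\sum_{j,Q}G_{j,l_0}(Q)a_j(Q)\lesssim2^{-l_0\sigma/2}\sqrt{J\,\Theta_{l_0}}\leq2^{l_0(1-\sigma/2)}\sqrt{\Theta_{l_0}}.
\end{align*}
The variables $\Theta_l$ do not depend on $u$. We take the supremum over $u$ and then the expectation. By Lemma \ref{scales} and the bound $\E\|X^{j_0}\|_{L^\infty}\lesssim j_0$,
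\begin{align*}
\Gamma_A(J)\lesssim\log J+\sqrt J\sum_{l=1}^{l_0}l\,2^{l(1-\sigma/2)}.
\end{align*}
As $2^{l_0}\approx\sqrt J$, the three cases of the theorem follow.
\end{proof}

\section{Lower Bounds via Riesz Products}\label{lower-section}
We first complete the proof of \eqref{trivial}.

\begin{lem}\label{sudakov}
For every elliptic $A$ one has $\Gamma_A(J)\gtrsim\sqrt J$.
\end{lem}
\begin{proof}
We may assume that $J$ is large. Let $\varphi\neq0$ be a smooth, even, $\R^{m_0}$-valued function supported in $\{1/2<|\xi|<1\}$, and define $u$ by $\widehat u(\xi)=2^{-Jk}\varphi(2^{-J}\xi)$. Then $\|A(\partial)u\|_{L^1}\lesssim1$. The stationary Gaussian field
\begin{align*}
x\mapsto\int\scalprod{X^J}{A(\partial)u(\cdot-x)}
\end{align*}
has variance comparable to one. By Poisson summation, its covariance is $O((1+2^J|x|)^{-d-1})$. Its values on a grid of mesh $C2^{-J}$, with $C$ large, are thus uniformly separated in $L^2(\mathbb{P})$. Sudakov's minoration \cite[Chapter 3]{LT} gives the claim.
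\end{proof}

To profit from all the scales at once we use a Riesz product correlated with the noise. Riesz products were applied to Ornstein's non-inequality by Kazaniecki and Wojciechowski \cite{KW}.

\begin{lem}\label{riesz}
Let $e\in\R^m$ be a unit vector, let $J$ be large, and let $J^{-1/2}\leq\phi\leq1$. There is a random real trigonometric polynomial $f$, whose spectrum avoids $\{\xi_1=0\}$, such that
\begin{align*}
\|f\|_{L^1}\leq2,\qquad\|\partial_i^k\partial_1^{-k}f\|_{L^1}\lesssim J\phi^k\quad(2\leq i\leq d),
\end{align*}
and
\begin{align*}
\E\int\scalprod{X^J}{e}f\gtrsim J\phi^{(d-1)/2}.
\end{align*}
\end{lem}
\begin{proof}
Write $\zeta=\scalprod{X^J}{e}$. Let $s$ run over the integers with $J\leq10^s\leq2^J/(3d)$; their number is comparable to $J$. Fix a real, even, smooth function $\varphi\neq0$ supported in
\begin{align*}
\{\xi\colon1\leq|\xi_1|\leq2,\ |\xi_i|\leq1\text{ for }i\geq2\}
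\end{align*}
whose inverse Fourier transform has $L^1$ norm at most one. Let $P_s$ be the multiplier with symbol $\varphi(10^{-s}\xi_1,10^{-s}\xi'/\phi)$, where $\xi'=(\xi_2,\ldots,\xi_d)$. Since $10^s\phi\geq\sqrt J$, the field $P_s\zeta$ has variance comparable to $\phi^{d-1}$. Define
\begin{align*}
f_s:=P_s(\sign P_s\zeta),\qquad R_s:=\prod_{r<s}(1+f_r),\qquad f:=\prod_s(1+f_s)-1=\sum_sf_sR_s.
\end{align*}
We have $|f_s|\leq1$, so the products are nonnegative. The spectrum of $f_sR_s$ lies in
\begin{align*}
\{\xi\colon\tfrac12\cdot10^s\leq|\xi_1|\leq3\cdot10^s,\ |\xi_i|\leq2\phi\cdot10^s\text{ for }i\geq2\}.
\end{align*}
Hence the products have mean one, $\|f\|_{L^1}\leq2$, and $\|f_sR_s\|_{L^1}\leq1$. On this set $(\xi_i/\xi_1)^k$ agrees with $\phi^k$ times an anisotropic dilate of a fixed test function. So $\|\partial_i^k\partial_1^{-k}(f_sR_s)\|_{L^1}\lesssim\phi^k$, and summation in $s$ gives the second bound.

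Let $\zeta_s$ be the part of $\zeta$ with frequencies in $\{10^s\leq|\xi_1|\leq2\cdot10^s\}$. Then $f_s$ is an odd function of $\zeta_s$, and $\zeta_s$ is independent of the pair $(\zeta-\zeta_s,R_s)$. At every point we thus have $\E R_s=1$ and $\E[\zeta f_sR_s]=\E[\zeta_sf_s]$. Therefore
\begin{align*}
\E\int\zeta f=\sum_s\E\int\zeta_sf_s=\sum_s\E\int|P_s\zeta|\gtrsim J\phi^{(d-1)/2}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{characterization}]
If $A$ is cancelling, we combine Example \ref{example-general} with Theorem \ref{upper}. Otherwise, let $e$ be a unit vector that belongs to every $\Omega(\xi)$, and let $f$ be given by Lemma \ref{riesz} with $\phi=1$. Solving at each frequency, we find a real trigonometric polynomial $u$ with $A(\partial)u=fe$. Hence $\Gamma_A(J)\gtrsim J$, and the reverse inequality is part of \eqref{trivial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
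If $d\geq k+2$, choose $p\in(1,2]$ with $kp<d-1$. By Example \ref{example-pure} we have $\sigma>2$, and Theorem \ref{upper} and Lemma \ref{sudakov} give $\Gamma_{A_k}(J)\approx\sqrt J$.

If $d\leq k+1$, then $\sigma<2$ for all $p>1$, and Theorem \ref{upper} gives
\begin{align*}
\Gamma_{A_k}(J)\lesssim J^{1-\frac{d-1}{2kp}}\log J.
\end{align*}
For $p$ close to $1$ this is the asserted upper bound. For the lower bound, apply Lemma \ref{riesz} with $e=e_1$ and $\phi=J^{-1/k}$, and let $u=\partial_1^{-k}f$. Then $\|A_k(\partial)u\|_{L^1}\lesssim1$. The function $u$ depends only on the first component of $X^J$, so the other components contribute nothing to the expectation. Thus
\begin{align*}
\E\int\scalprod{X^J}{A_k(\partial)u}=\E\int\scalprod{X^J}{e_1}f\gtrsim J^{1-\frac{d-1}{2k}}.
\end{align*}
\end{proof}

\section{Trend Filtering in the Critical Dimension}\label{filtering-section}
In this section $k\geq2$, $d=2k$, and $N\geq2k$. The null space $\mathcal{P}$ of $V$ consists of the polynomials of degree less than $k$ in each variable, and it has dimension $k^d$. Put
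\begin{align*}
V^*(z):=\sup\{\scalprod{z}{\theta}\colon\theta\perp\mathcal{P},\ V(\theta)\leq1\}.
\end{align*}

\begin{st}\label{discrete}
One has $\E V^*(\varepsilon)\lesssim\sqrt{\log n}$.
\end{st}
\begin{proof}
We begin with the Poincar\'e inequality
\begin{align}\label{poincare}
\|\theta\|_1\lesssim N^kV(\theta),\qquad\theta\perp\mathcal{P}.
\end{align}
Let $P$ be the orthogonal projection of $\R^N$ onto the polynomials of degree less than $k$. Its matrix entries are $O(1/N)$, so it is bounded on $\ell^1$ uniformly in $N$. Together with the discrete Taylor formula, this gives $\|f-Pf\|_1\lesssim N^k\|\Delta^kf\|_1$. If $P_i$ denotes $P$ acting in the $i$-th variable, then $\theta\perp\mathcal{P}$ implies $\theta=\sum_iP_1\cdots P_{i-1}(I-P_i)\theta$, and \eqref{poincare} follows.

Next we construct a linear map $\mathcal{T}$ from $\R^N$ to the real trigonometric polynomials of degree $O(N)$ on $\T$ such that
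\begin{equation}\label{transfer}
\begin{gathered}
\|\mathcal{T}f\|_{L^2}\gtrsim N^{-1/2}\|f\|_2,\qquad\|\mathcal{T}f\|_{L^1}\lesssim N^{-1}\|f\|_1,\\
\|(\mathcal{T}f)^{(k)}\|_{L^1}\lesssim N^{k-1}\|\Delta^kf\|_1+N^{-1}\|f\|_1.
\end{gathered}
\end{equation}
Let $B$ be the cardinal B-spline of degree $k$ supported in $[0,k+1]$, and consider $\sum_xf(x)B(t-x)$ for $t\in[k,N]$. Its $k$-th derivative equals $\Delta^kf(x)$ on $(x+k,x+k+1)$. By the local linear independence of B-splines, its $L^q$ norm is comparable to $\|f\|_q$ for $q=1,2$.

Transfer this function to $[1/4,3/4]$ by an affine change of variable, and extend it to $\T$ by a linear operator that is bounded on $L^1$, $W^{k,1}$, and $W^{1,2}$, see \cite[Chapter VI]{Stein}. The resulting function $g$ satisfies \eqref{transfer}, and $\|g'\|_{L^2}\lesssim N^{1/2}\|f\|_2$. Let $\mathcal{T}f$ be the Fej\'er mean of $g$ of order $C_1N$. The two $L^1$ bounds are preserved. The $L^2$ bound is preserved if $C_1$ is large, since $\|g-\mathcal{T}f\|_{L^2}\leq(C_1N)^{-1}\|g'\|_{L^2}$.

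For $\theta\perp\mathcal{P}$, let $u_\theta:=N^k\mathcal{T}^{\otimes d}\theta$. Its spectrum lies in a ball of radius $2^J$ with $J\approx\log n$. We apply \eqref{transfer} in each variable and use $d=2k$ and \eqref{poincare} to obtain
\begin{align*}
\|u_\theta\|_{L^2}\gtrsim\|\theta\|_2,\qquad\|u_\theta\|_{L^1}+\|A_k(\partial)u_\theta\|_{L^1}\lesssim V(\theta)+N^{-k}\|\theta\|_1\lesssim V(\theta).
\end{align*}
Let $g_0$ be a standard Gaussian variable independent of $X^J$, and set
\begin{align*}
\zeta_\theta:=g_0\,\widehat{u_\theta}(0)+\int\scalprod{X^J}{A_k(\partial)u_\theta}.
\end{align*}
Since $|\xi|^{-d}|A_k(\xi)|^2\approx1$, we have $\E\zeta_\theta^2\approx\|u_\theta\|_{L^2}^2\gtrsim\E\scalprod{\varepsilon}{\theta}^2$. Both processes are linear in $\theta$, so the same comparison holds for their increments. The Sudakov--Fernique inequality \cite[Chapter 3]{LT} and Theorem \ref{pure} now give
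\begin{align*}
\E V^*(\varepsilon)\lesssim\E\sup_{\theta\perp\mathcal{P},\ V(\theta)\leq1}\zeta_\theta\lesssim1+\Gamma_{A_k}(J)\lesssim\sqrt{\log n}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{filtering}]
By Proposition \ref{discrete}, we may choose $C$ so that $\Lambda\geq2\E V^*(\varepsilon)$. The projection of $\varepsilon$ onto $\mathcal{P}^\perp$ then belongs to the closed convex set $\{z\perp\mathcal{P}\colon V^*(z)\leq\Lambda\}$ with probability at least $1/2$. By Gaussian concentration, its squared distance from this set has expectation $O(1)$. Hence
\begin{align*}
\varepsilon=z+r,\qquad z\perp\mathcal{P},\qquad V^*(z)\leq\Lambda,\qquad\E\|r\|_2^2\leq k^d+O(1).
\end{align*}
Let $h=\hat\theta_\Lambda-\theta$. The optimality condition says that $y-\hat\theta_\Lambda$ is a subgradient of $\Lambda V$ at $\hat\theta_\Lambda$. Using this and $\scalprod{z}{h}\leq\Lambda V(h)$, we find
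\begin{align*}
\|h\|_2^2\leq\scalprod{\varepsilon}{h}+\Lambda\big(V(\theta)-V(\hat\theta_\Lambda)\big)\leq\|r\|_2\|h\|_2+2\Lambda V(\theta).
\end{align*}
Therefore $\|h\|_2^2\leq\|r\|_2^2+4\Lambda V(\theta)$. This proves \eqref{risk} and the upper bound for $\mathcal{R}(v)$.

The lower bound is the classical one for $\ell^1$ balls \cite{DJ}, and we include the argument for completeness. Let $c=c(k,\epsilon)>0$ be small, $a=c\sqrt{\log n}$, and $s=\lfloor v/(d2^ka)\rfloor\geq1$. For large $n$ the lattice contains $s$ disjoint blocks of at least $n^{\epsilon/2}$ points each. Choose one point in each block, uniformly and independently, and let $\theta$ equal $a$ at these points and zero elsewhere. Then $V(\theta)\leq d2^ksa\leq v$.

Within one block, the Kullback--Leibler divergence between the laws corresponding to two choices is $a^2=c^2\log n$. By Fano's inequality, every rule misidentifies the chosen point with probability at least $1/2$. Consequently, every estimator has expected squared error at least $a^2/4$ on each block, and $\mathcal{R}(v)\geq sa^2/4\gtrsim v\sqrt{\log n}$.
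\end{proof}

\end{document}
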